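\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{dummy}{dummy}[section]
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[dummy]{Definition}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lt}{\otimes^{\mathbb{L}}}
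\newcommand{\wt}{\widetilde}

\begin{document}

\title[Mapping class groups and Calabi-Yau categories.]{Mapping class group actions on smooth and proper Calabi-Yau categories.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma$ be an oriented surface of finite type and of arbitrary genus. I prove that the full mapping class group of $\Sigma$ acts faithfully on a smooth and proper $\bZ$-graded Calabi-Yau dg category. If $\Sigma$ has boundary and no marked points, it also acts faithfully on an admissible subcategory of the derived category of a smooth projective variety. These categories are Fukaya categories of surfaces twisted by a local system of derived categories of an abelian variety, whose Maslov class cancels the Euler class of the surface.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction.}

Homological mirror symmetry \cite{K} suggests that symplectic mapping class groups should appear as groups of autoequivalences of Calabi-Yau categories. The model is Mukai's action of a central extension of $SL(2,\bZ)$ on the derived category of an elliptic curve \cite{Mu}, which Seidel and Thomas interpreted in terms of Dehn twists \cite{ST}. Burban and Kreussler treated the nodal cubic \cite{BK}. Sibilla \cite{Si} showed that the pure mapping class group of the $n$-punctured torus acts, up to shift, on the derived category of a cycle of $n$ projective lines, and Opper \cite{Op1} later determined all autoequivalences of that category.

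In higher genus there is an obstruction. A $\bZ$-grading on the Fukaya category of a surface requires a line field. A closed surface of genus $g\geq 2$ has none, and on a surface of genus $g\geq2$ with boundary the stabilizer of a homotopy class of line fields has infinite index in the mapping class group. The known generalizations therefore give up either the grading or most of the group. Lipshitz, Ozsv\'ath and Thurston \cite{LOT} construct a faithful action of the mapping class group of a surface with boundary on an ungraded category. The mapping class group of a closed surface acts faithfully on its $\bZ/2$-graded Fukaya category, see \cite{S3,AB,AS}, and also \cite{DK,WZ}. On the other hand, the $\bZ$-graded categories of \cite{HKK,LP} see only the stabilizer of a line field, as was proved by Opper \cite{Op2}.

In this paper I show that neither concession is necessary. The main result, Theorem \ref{main}, states that \emph{the mapping class group of every oriented surface of finite type acts faithfully on a smooth and proper $\bZ$-graded Calabi-Yau dg category over $\bC$}. Thus every mapping class group is a group of symmetries of a compact noncommutative Calabi-Yau manifold. Theorem \ref{boundary} adds that, for the surfaces with boundary considered in \cite{LOT}, there is a faithful action on an admissible subcategory of $D^b(Coh(Z))$, with $Z$ smooth and projective.

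The idea is to cancel one obstruction against another. The group $\Sp(2n,\bZ)$ acts on the derived category of the $n$-th power of an elliptic curve only up to shift, and the defect is the Maslov class. Following Kodaira and Atiyah \cite{Ko,A}, a cover of $\Sigma$ branched at a moving point gives a symplectic local system on a finite cover $S$ of $\Sigma$. Its Maslov class is a non-zero multiple of the Euler class, and it is invariant under a finite index subgroup of the mapping class group. I choose the branched cover so that the two classes cancel exactly, and use the resulting local system of categories as coefficients for the Fukaya category of $S$. Only some of the curves on $S$ then support objects. Smoothness rests on a generation theorem, Proposition \ref{filling}: any two curves that fill a closed hyperbolic surface split-generate its Fukaya category.

Fukaya categories of surfaces with coefficients are studied in \cite{HKS}, and Floer complexes graded by groups other than $\bZ$ appear in \cite{S1,Sh} and in bordered Floer theory. I also rely on the mirror theorem of Seidel and Efimov \cite{S3,E}. The categories constructed here have large dimension, and Dehn twists do not act on them as twists along spherical objects. Remark \ref{sharp} explains why the second feature is to be expected. I do not know whether the category can be taken to be the whole derived category of a smooth projective variety.

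Section \ref{mapping} contains the topology, namely the construction of the local system. In Section \ref{twisting} I explain how to twist a category by it. The generation theorem and the main results are proved in Section \ref{action}.

\emph{Conventions:} Categories are linear over $\bC$ unless otherwise stated. A dg or $A_\infty$ category $\cC$ is \emph{proper} if it has a finite set of split-generators and its morphism complexes have finite dimensional total cohomology. It is \emph{smooth} if the diagonal bimodule is perfect, and \emph{Calabi-Yau of dimension $d$} if the linear dual of the diagonal bimodule is isomorphic to $\cC[d]$. I write $\Aut(\cC)$ for the group of isomorphism classes of invertible bimodules. An \emph{action} is a homomorphism to $\Aut(\cC)$. It gives a weak action, in the sense of \cite{ST}, on the triangulated category of perfect modules.

\section{The mapping class group and the Euler class.}
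\label{mapping}

Let $\Sigma$ be a compact connected oriented surface with a finite set of marked points. Denote by $\M(\Sigma)$ its mapping class group: mapping classes fix the boundary pointwise, and may permute the marked points. My reference for standard facts is \cite{FM}. The following well known lemma reduces most questions to closed surfaces.

\begin{lemma}
\label{closed}
A finite index subgroup of $\M(\Sigma)$ embeds in the mapping class group of a closed surface of genus at least $2$ without marked points.
\end{lemma}
\begin{proof}
Gluing a one-holed torus to each boundary component is injective on mapping class groups (\cite{FM}, Section 3.6), so assume that $\Sigma$ is closed. A sphere with at most two marked points has finite mapping class group, and marking one point of an unmarked torus does not change the group. In the remaining cases $\Sigma$, with cone points of order $4$ at the marked points, is a hyperbolic orbifold. It has a finite Galois cover by a closed hyperbolic surface $\Sigma'$. By \cite{BH,MH}, the lifts of mapping classes form a subgroup of $\M(\Sigma')$ which is an extension of a finite index subgroup of $\M(\Sigma)$ by the deck group. Now intersect it with a torsion free subgroup of finite index in $\M(\Sigma')$.
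\end{proof}

For the rest of this Section, $\Sigma$ is closed, unmarked, and of genus $g\geq 2$. Let $U\Sigma$ be the circle bundle of tangent directions, and fix a direction $v$ at a point $x$. There is a central extension
$$
0\rightarrow \bZ \rightarrow \M(\Sigma,v)\rightarrow \M(\Sigma,x)\rightarrow 1,
$$
whose class is, up to sign, the Euler class $e$ of the tangent plane at $x$. The Birman exact sequences identify $\pi=\pi_1(\Sigma,x)$ and $\wt\pi=\pi_1(U\Sigma,v)$ with the kernels of the maps from $\M(\Sigma,x)$ and $\M(\Sigma,v)$ to $\M(\Sigma)$. Conjugation induces the natural actions on these fundamental groups. The central $\bZ$ is generated by the class $t\in\wt\pi$ of a fibre.

Set $\Gamma=\Sp(2n,\bZ)$. Let $\wt\Gamma$ be its preimage in the universal cover of $\Sp(2n,\bR)$, and let $\zeta$ be a generator of the kernel of $\wt\Gamma\rightarrow\Gamma$. Adjoining a central element $z$, define
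$$
\Delta=(\wt\Gamma\times z^{\bZ})/(\zeta=z^{-4}),\qquad
\Delta'=(\wt\Gamma\times z^{\bZ})/(\zeta=z^{4}).
$$
These are central extensions of $\Gamma$ by $z^{\bZ}$, with opposite classes. The exponent of $z$ modulo $2$ is a well defined \emph{parity} on both. Let $\Delta^{\ev}\subset\Delta$ be the even subgroup. The generators $t$ and $\zeta$ will be specified later, and the results of this Section hold for either choice of each.

\begin{proposition}
\label{rep}
For all sufficiently large $n$, there are a finite index subgroup $\wt H\subset \M(\Sigma,v)$ containing $t$, and a homomorphism $\wt\rho:\wt H\rightarrow\Delta^{\ev}$ with torsion free image, such that
\begin{itemize}
\item $\wt\rho(t)=z^2$, and
\item $\wt\rho$ kills a positive power of the tangent lift $\vec c\in\wt\pi$ of some non-separating simple closed curve $c$.
\end{itemize}
\end{proposition}

I begin by describing the underlying symplectic representation. Write $\Sigma$ as the connected sum of $\bT=\bR^2/\bZ^2$ and a surface of genus $g-1$, performed at $(\frac12,\frac12)$. Take $x=(0,0)$, let $c$ be the horizontal circle through $x$, and let $v$ be tangent to $c$. Map the horizontal and vertical generators of $\pi_1(\bT\setminus x)$ to the elements $\mathbf i$ and $\mathbf j$ of the quaternion group $Q_8$.\footnote{The corresponding cover of the torus is the one studied in \cite{HS}.} The kernel is characteristic, because $\Aut(Q_8)$ is transitive on generating pairs. Composing with the collapse $\Sigma\rightarrow\bT$ yields a Galois cover $Y\rightarrow\Sigma$ with group $Q_8$, branched only over $x$, where the local monodromy is $-1$. Hence $Y'=Y/\pm1$ is an unbranched cover of $\Sigma$ of degree $4$, and $Y\rightarrow Y'$ is a double cover branched at the four points over $x$.

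Let $N$ be the group of isotopy classes of pairs formed by an orientation preserving diffeomorphism of $(\Sigma,x)$ and a lift of it to $Y$. The map $N\rightarrow\M(\Sigma,x)$ has kernel $Q_8$ and image of finite index, so $N$ is finitely generated. Let $V^-\subset H_1(Y,\bQ)$ be the $(-1)$-eigenspace of $-1\in Q_8$, and put
$$
V=V^-\oplus \overline{H_1(\Sigma,\bQ)}^{\,\oplus4}\oplus V_0 .
$$
Here the bar indicates that the intersection form is negated, and $V_0$ is a trivial symplectic representation, which allows $2n=\dim V$ to be any large even number. This defines $\rho:N\rightarrow \Sp(V)$. For a symplectic representation $W$ of $N$, let $\lambda(W)\in H^2(N,\bQ)$ be the pull-back of the class of the universal cover of $\Sp(W_\bR)$. Up to a universal sign, it is the first Chern class of the associated flat symplectic bundle. In particular it is additive, and changes sign when the form is negated.

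\begin{lemma}
\label{signature}
In $H^2(N,\bQ)$ one has $4\lambda(V)=\pm2e$.
\end{lemma}
\begin{proof}
It suffices to evaluate both sides on a closed oriented surface $B$ mapping to the classifying space of $N$. Such a map gives a $\Sigma$-bundle $\cX\rightarrow B$ with a section of self-intersection $e[B]$, and bundles $\cY\rightarrow\cY'\rightarrow \cX$ with fibres $Y$ and $Y'$ over $B$. The map $\cY'\rightarrow\cX$ is an unbranched cover of degree $4$, so the signatures satisfy $\sigma(\cY')=4\sigma(\cX)$. The double cover $\cY\rightarrow\cY'$ is branched along the preimage $D$ of the section, and $D\cdot D=4e[B]$. Hirzebruch's formula \cite{Hi} gives $\sigma(\cY)=2\sigma(\cY')-\frac12D\cdot D$. Therefore
$$
\sigma(\cY)-\sigma(\cY')-4\sigma(\cX)=-2e[B].
$$
By \cite{A,Me}, the signature of a surface bundle with fibre $F$ equals $4\lambda(H_1(F))[B]$, up to a universal sign. Moreover $H_1(Y,\bQ)=H_1(Y',\bQ)\oplus V^-$, with the form on the first summand rescaled by a positive constant. The left hand side is thus $\pm4\lambda(V)[B]$.
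\end{proof}

Let $\wt N$ be the pull-back of the extension $\M(\Sigma,v)$ to $N$, and set
$$
\Delta_\bR=(\wt{\Sp}(2n,\bR)\times z^{\bQ})/(\zeta=z^{-4}).
$$
After negating the form on $V$ if necessary, and choosing a symplectic basis, Lemma \ref{signature} says that two extensions of $N$ by $z^\bQ$ are isomorphic: the pull-back of $\Delta_\bR$, and the push-out of $\wt N$ along $t\mapsto z^2$. So $\rho$ lifts to a homomorphism
$$
\wt\rho:\wt N\rightarrow\Delta_\bR,\qquad \wt\rho(t)=z^2 .
$$

\begin{lemma}
\label{curve}
Some element $u\in\wt N$ lying over $\vec c^{\,4}$ satisfies $\wt\rho(u)=1$.
\end{lemma}
\begin{proof}
The image of $\vec c$ in $\M(\Sigma,x)$ is $T_{c_+}T_{c_-}^{-1}$, where $c_\pm$ are the parallel copies of $c$ on the two sides of $x$. The monodromy of $Y$ along $c_\pm$ has order $4$, so $T_{c_\pm}^4$ lifts to the product of the Dehn twists along the components of the preimage of $c_\pm$. Each of these components is preserved, with its orientation, by $-1=\mathbf i^2$. Its homology class is therefore orthogonal to $V^-$, and the twist along it is trivial on $V^-$. As $\vec c$ is also trivial on $H_1(\Sigma)$, these lifts define an element $u$ over $\vec c^{\,4}$ acting trivially on $V$. Hence $\wt\rho(u)=z^s$ for some $s\in\bQ$.

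The involution $-\mathrm{id}$ of $\bT$ extends to a diffeomorphism of $\Sigma$, by a half twist in the neck of the connected sum. This diffeomorphism fixes $x$, reverses $c$, and lifts to $Y$. Choose $\iota\in\wt N$ over it. Rotating tangent directions through half a turn shows that $\iota$ acts on $\wt\pi$ by sending $\vec c$ to $\vec c^{\,-1}$. So $\iota u\iota^{-1}u$ lies in the finite kernel of $\wt N\rightarrow\M(\Sigma,v)$. Its image under $\wt\rho$ is $z^{2s}$, which forces $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rep}]
Since $N$ preserves a lattice in $V$, a finite index subgroup $N_1$ is mapped by $\rho$ into the level $3$ congruence subgroup of $\Gamma$, which is torsion free. As $Q_8$ acts faithfully on $V^-$, the group $N_1$ embeds in $\M(\Sigma,x)$, and its preimage $\wt N_1$ embeds in $\M(\Sigma,v)$. The exponent of $z$ defines a homomorphism from the preimage of $\Gamma$ in $\Delta_\bR$ to $\bQ/2\bZ$, with kernel $\Delta^\ev$. The finitely generated group $\wt N_1$ has finite image in $\bQ/2\bZ$. Let $\wt H$ be the kernel. Then $\wt\rho(\wt H)$ is an extension of a torsion free group by $z^{2\bZ}$, and Lemma \ref{curve} gives the last assertion.
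\end{proof}

It is convenient to restate the Proposition geometrically.

\begin{definition}
A \emph{$\Delta$-framing} of an oriented surface $S$ is a principal $\Delta^\ev$-bundle $P\rightarrow US$ such that turning a tangent direction along the loop $t$ carries any $\alpha\in P$ to $\alpha z^{-2}$. An element of $\Aut(S,P)$ is an orientation preserving diffeomorphism of $S$, together with a bundle automorphism of $P$ covering its derivative. A \emph{grading} of an oriented curve is a lift to $P$ of its tangent lift to $US$.
\end{definition}

\begin{corollary}
\label{framing}
After shrinking $\wt H$, there are a finite cover $S\rightarrow\Sigma$ and a $\Delta$-framing $P$ of $S$ with the following properties.
\begin{enumerate}
\item Each diffeomorphism $f$ of $(\Sigma,v)$ with class in $\wt H$ has a lift $\hat f\in \Aut(S,P)$, and $f\mapsto \hat f$ is a continuous homomorphism.
\item The induced map $\wt H\rightarrow\pi_0\Aut(S,P)$ factors through the image $G$ of $\wt H$ in $\M(\Sigma)$. The group $G$ is torsion free and embeds in $\M(S)$.
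\item There are two simple closed curves $L_1,L_2$ which fill $S$ and admit gradings.
\end{enumerate}
\end{corollary}
\begin{proof}
Intersect $\wt H$ with the preimage of a torsion free subgroup of finite index in $\M(\Sigma)$. Since $t\in\wt H$, we have $\wt H\cap\wt\pi=\pi_1(US)$ for a finite cover $S$. Let $\wt U$ be the universal cover of $U\Sigma$, and define
$$
P=(\wt U\times\Delta^\ev)\big/\big((pw,\wt\rho(p)\delta)\sim(w,\delta),\ p\in\pi_1(US)\big).
$$
If $f$ has class $h\in\wt H$, its based lift $\wt f$ to $\wt U$ satisfies $\wt fp\wt f^{-1}=hph^{-1}$ for all $p\in\wt\pi$. Thus $\hat f[w,\delta]=[\wt fw,\wt\rho(h)\delta]$ is well defined, which proves (1).

If $h\in\pi_1(US)$, an isotopy from $f$ to the identity lifts to an isotopy from $\wt f$ to the deck transformation $h$. The same formula then gives a path from $\hat f$ to the identity of $P$, so the map in (2) factors through $G$. Since roots in $\pi$ are unique, an automorphism of $\pi$ which restricts to an inner automorphism of $\pi_1(S)$ is inner. Therefore $G\rightarrow\M(S)$ is injective.

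Let $k>0$ be minimal with $\vec c^{\,k}\in\pi_1(US)$. Then $\vec c^{\,k}$ is the tangent lift of an essential simple closed curve $L_1\subset S$. As $\wt\rho$ has torsion free image, $\wt\rho(\vec c^{\,k})=1$, so $L_1$ admits a grading. The same is true of its images under $G$. A pseudo-Anosov element $\phi\in G$ is also pseudo-Anosov on $S$, and has unbounded orbits in the curve graph \cite{MM}. So $L_1$ and $L_2=\phi^m(L_1)$ fill $S$ for a suitable $m$.
\end{proof}

\section{Twisting by the derived category of an abelian variety.}
\label{twisting}

Take $n$ large enough for Proposition \ref{rep}, and so that two further facts hold. First, $H_2(\Gamma,\bZ)=\bZ$, and $\wt\Gamma$ is the universal central extension of the perfect group $\Gamma$ (this is true for $n\geq4$, see \cite{BCRR}). Second, $H_3(\Gamma,\bZ)$ is finite (this follows from Borel's computation of the stable cohomology \cite{Bo}).

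Fix an elliptic curve $E$ over $\bQ$ whose only rational point is the origin $o$, for instance $y^2=x^3+6$. The next lemma is a form of the theorem of Mukai, Polishchuk and Orlov \cite{Mu,P,Or1}. I include a proof because both the field of definition and the exact shift matter.

\begin{lemma}
\label{mukai}
For one choice of the generator $\zeta$, there is an action of $\wt\Gamma$ on $D^b(Coh(E^n))$, defined over $\bQ$, in which $\zeta$ acts as $[2]$.
\end{lemma}
\begin{proof}
For a primitive vector $w\in\bZ^n=\Hom(E^n,E)$, let $\Phi_w$ be the tensor product with $w^*\cO(o)$. Let $\mathfrak A$ be the group generated by the $\Phi_w$, the shift, $GL(n,\bZ)$, and the Fourier-Mukai transform in the first factor. Over $\overline\bQ$, every autoequivalence induces an automorphism of the product of $E^n$ with its dual. The kernel of this homomorphism is generated by shifts, translations and algebraically trivial line bundles \cite{Or1}. The image of $\mathfrak A$ is $\Gamma$. For an element of the kernel which is defined over $\bQ$, the translation and the line bundle are Galois invariant, and hence trivial. So $\mathfrak A$ is a central extension of $\Gamma$ by the group of shifts, and there is a unique homomorphism $\kappa:\wt\Gamma\rightarrow\mathfrak A$ over $\Gamma$.

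The image of $\Phi_w$ in $\Gamma$ is a transvection. Let $\tau_w\in\wt\Gamma$ be its lift along the one-parameter group of transvections containing it. Conjugation by $GL(n,\bZ)$ shows that $\kappa(\tau_w)=\Phi_w[m]$, with $m$ independent of $w$. The $\tau_w$ lie in a lift of the vector group of symmetric matrices, so for the standard basis vectors $w_i$ they satisfy
$$
\tau_{w_1}\tau_{w_2}\tau_{w_3}\tau_{w_1+w_2+w_3}=\tau_{w_1+w_2}\tau_{w_1+w_3}\tau_{w_2+w_3}.
$$
The $\Phi_w$ satisfy the same relation, by the theorem of the cube. Thus $4m=3m$, and $m=0$.

On the first factor, $\Phi_{w_1}$ is the spherical twist along $\cO_o$, and its conjugate by the Fourier-Mukai transform is the twist along $\cO_E$. Let $\tau'$ be the corresponding conjugate of $\tau_{w_1}$. Then $\zeta=(\tau'\tau_{w_1})^6$ generates $\pi_1(SL(2,\bR))=\pi_1(\Sp(2n,\bR))$, and $\kappa(\zeta)=(T_{\cO_E}T_{\cO_o})^6=[2]$ by \cite{Mu} and \cite{ST}, Section 3d.
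\end{proof}

I fix this choice of $\zeta$. A \emph{$\Delta$-graded} $A_\infty$ category is a cohomologically unital $\bZ/2$-graded $A_\infty$ category whose morphism spaces are graded by $\Delta$, compatibly with parity, in such a way that
$$
|\mu^k(a_k,\dots,a_1)|=z^{2-k}\,|a_k|\cdots|a_1|.
$$
Graded dg categories, modules and bimodules are defined in the same way, and likewise for $\Delta'$. If $W$ is a graded complex and $\gamma\in\Gamma$, I write $W_\gamma$ for the sum of the pieces whose degrees lie over $\gamma$. It is a subcomplex, with a $\bZ$-grading defined up to shift, and defined canonically when $\gamma=1$.

Every graded $A_\infty$ category is quasi-isomorphic to a graded dg category, compatibly with strict automorphisms. To see this, use the Yoneda embedding, and keep only finite sums of homogeneous morphisms of right modules. Here a morphism has degree $\delta$ if its $k$-th component multiplies degrees on the left by $\delta z^{1-k}$.

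Set $X=E^n\times E^n$ and $d=\dim X=2n$.

\begin{proposition}
\label{R}
There is a $\Delta'$-graded dg algebra $R$ over $\bC$ such that:
\begin{enumerate}
\item the category of perfect $R_1$-modules is $D^b(Coh(X_\bC))$;
\item multiplication $R_\gamma\Lt_{R_1}R_{\gamma'}\rightarrow R_{\gamma\gamma'}$ is a quasi-isomorphism for all $\gamma,\gamma'\in\Gamma$;
\item there is a functional on the Hochschild homology of $R$ whose restriction to $H^*(R)$ is supported in degree $z^d$, and which induces perfect pairings between $H^*(R_\gamma)$ and $H^*(R_{\gamma^{-1}})$.
\end{enumerate}
\end{proposition}
\begin{proof}
I work over $\bQ$ and extend scalars at the end. Choose a set-theoretic section $s:\Gamma\rightarrow\wt\Gamma$ with $s(1)=1$, and write $s(\gamma)s(\gamma')=s(\gamma\gamma')\zeta^{\ell(\gamma,\gamma')}$. Let $K_\gamma$ be the Fourier-Mukai kernel of $s(\gamma)$. Choose isomorphisms $K_\gamma\circ K_{\gamma'}\cong K_{\gamma\gamma'}[2\ell(\gamma,\gamma')]$, taking the obvious ones if $\gamma$ or $\gamma'$ is $1$. Their failure to be associative is a normalized $3$-cocycle with values in $\bQ^\times$. By the choice of $n$,
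$$
H^3(\Gamma,\bQ^\times)=\Hom(H_3(\Gamma,\bZ),\pm1)
$$
is killed by $2$. Passing to the kernels $K_\gamma\boxtimes K_\gamma$ on $X$ squares the cocycle, and no signs appear because all shifts are even. So for these kernels the isomorphisms can be rescaled to be associative.

Let $B$ be the endomorphism dg algebra of a split-generator of $D^b(Coh(X))$. Put $M_1=B$, and for $\gamma\neq1$ represent $K_\gamma\boxtimes K_\gamma$ by a cofibrant $B$-bimodule $M_\gamma$. Give the elements of $M_\gamma$ of cohomological degree $i$ the degree $s(\gamma)z^i\in\Delta'$. The isomorphisms above are represented by maps of bimodules
$$
m_2:M_\gamma\otimes_BM_{\gamma'}\rightarrow M_{\gamma\gamma'}[4\ell(\gamma,\gamma')],
$$
given by the bimodule structure if one factor is $M_1$. They preserve degrees, since $\zeta=z^4$ in $\Delta'$.

These maps extend to a strictly unital $A_\infty$ structure on $\bigoplus_\gamma M_\gamma$ in the category of $B$-bimodules. Indeed, for $k\geq3$ one has to define $m_k$ only on the cofibrant bimodules $M_{\gamma_k}\otimes_B\dots\otimes_BM_{\gamma_1}$ with all $\gamma_i\neq1$. On each of them the obstruction lies in $\mathrm{Ext}^{3-k}$ from an invertible bimodule to itself, that is, in $HH^{3-k}(X)$. It vanishes for $k=3$ by associativity, and for $k>3$ the group is zero. Forgetting $B$-linearity and passing to a dg model gives an algebra $R$ satisfying (1) and (2).

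For (3), consider the Hochschild chains of $R$ whose degrees multiply to a power of $z$. They form a $\bZ$-graded direct summand of the Hochschild complex. Compute it using the derived bar resolution of $R$ relative to $R_1$. By (2), the $p$-th column of the resulting spectral sequence is a sum of copies of $HH_*(X)$, indexed by the tuples with $\gamma_0\cdots\gamma_p=1$. Now $HH_q(X)=0$ for $q<-d$, and $HH_{-d}(X)=H^d(X,\cO)$ is a line. So in homological degree $-d$ the summand is the cokernel of the first differential
$$
\bigoplus_{\gamma}HH_{-d}(X)\rightarrow HH_{-d}(X),
$$
whose components are the differences between the identity and the maps induced by the invertible bimodules $R_\gamma$. The perfect group $\wt\Gamma$ acts trivially on a line, so this differential is zero. Hence the Serre trace of $X$ extends to the Hochschild homology of $R$, with the required support. The pairings are perfect by Serre duality, since $R_\gamma$ is a perfect $R_1$-module with dual $R_{\gamma^{-1}}$.
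\end{proof}

\begin{definition}
Let $\cA$ be a $\Delta$-graded $A_\infty$ category. Its \emph{Segre product} with $R$ is the subcategory $\cA\circ R\subset\cA\otimes R$ with the same objects as $\cA$, and with morphisms
$$
(\cA\circ R)(L,L')=\bigoplus_{\gamma\in\Gamma}\cA(L,L')_\gamma\otimes R_\gamma .
$$
If $|a|=\wt\gamma z^i$ and $|r|=\wt\gamma z^j$, with the same $\wt\gamma\in\wt\Gamma$, then $a\otimes r$ is given degree $i+j$.
\end{definition}

Replacing $\wt\gamma$ by $\wt\gamma\zeta$ changes $(i,j)$ to $(i+4,j-4)$. Thus $\cA\circ R$ is an ordinary $\bZ$-graded $A_\infty$ category. The next lemma shows that its properties can be read off the underlying $\bZ/2$-graded category of $\cA$, which I denote by $\overline\cA$.

\begin{lemma}
\label{transfer}
Put $\cC=\cA\circ R$.
\begin{enumerate}
\item One has $\dim H^*\cC(L,L')\geq\dim H^*\cA(L,L')$. The left hand side is finite, or zero, exactly when the right hand side is.
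\item Any set of objects which split-generates $\overline\cA$ also split-generates $\cC$.
\item If $\overline\cA$ is smooth, so is $\cC$.
\item If $\overline\cA$ is proper and Calabi-Yau, and the trace on each $H^*\cA(L,L)$ is supported in degree $z$, then $\cC$ is Calabi-Yau of dimension $d+1$.
\item Let $F$ be a strict, degree preserving automorphism of $\cA$. Suppose that there is a natural quasi-isomorphism $\mathrm{id}\rightarrow F$ on $\overline\cA$ whose components in $H^*\cA(L,FL)$ have degree $1\in\Delta$. Then $F$ induces the trivial element of $\Aut(\cC)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\cA$ is a dg category. Part (1) is the K\"unneth formula, because each $H^*(R_\gamma)$ is non-zero and finite dimensional.

The formula $\Theta(M)=\bigoplus_\gamma M_\gamma\otimes R_\gamma$ defines exact functors from graded $\cA$-modules and bimodules to $\cC$-modules and bimodules. It preserves representable modules and the diagonal. Let $\bC_\delta$ be a line in degree $\delta\in\Delta$, and let $\gamma$ be the image of $\delta$ in $\Gamma$. The algebra $R_1$ maps to each $\cC(L,L)$. By Proposition \ref{R}(2), multiplication gives quasi-isomorphisms, up to shift,
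\begin{align}
R_\gamma\Lt_{R_1}\cC(-,L)&\simeq\Theta\big(\bC_\delta\otimes\cA(-,L)\big),\label{mod}\\
\cC(L',-)\Lt_{R_1}R_\gamma\Lt_{R_1}\cC(-,L)&\simeq\Theta\big(\cA(L',-)\otimes\bC_\delta\otimes\cA(-,L)\big).\label{bimod}
\end{align}
Since $R_\gamma$ is invertible and $R_1$ is smooth, $R_\gamma$ is perfect both as a module and as a bimodule. So the module (\ref{mod}) is split-generated by $L$, and the bimodule (\ref{bimod}) is perfect.

(2) Let the objects $L_i$ split-generate $\overline\cA$. A graded module which is acyclic on all the $L_i$ is then acyclic. Hence the modules $\bC_\delta\otimes\cA(-,L_i)$ are compact generators of the graded derived category, and they split-generate every representable module. Now apply $\Theta$.

(3) For a linear map $h$ between graded spaces, define $h_{(j)}$ by sending a homogeneous element $m$ to the component of $h(m)$ of degree $|m|z^j$. As $z$ is central, $h_{(j)}$ is a map of bimodules whenever $h$ is, and $(\partial h)_{(j)}=\partial(h_{(j-1)})$. Let $Q$ be a graded semi-free resolution of the diagonal bimodule, and let $f$ be a closed, degree preserving map from $Q$ to a direct sum of graded bimodules. Smoothness of $\overline\cA$ gives $f=f'+\partial h$, where $f'$ takes values in a finite subsum. Then $f=f'_{(0)}+\partial(h_{(-1)})$. So the diagonal is compact as a graded bimodule, and is therefore split-generated by the free bimodules appearing in (\ref{bimod}). Now apply $\Theta$.

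(4) A map from a shift of the diagonal bimodule to its linear dual is the same as a functional on Hochschild homology. Tensor the given functional for $\overline\cA$ with the one for $R$. Using the K\"unneth isomorphism, restrict the result to $HH_{-d-1}(\cC)$ along $\cC\subset\cA\otimes R$. The induced pairing on the cohomology of $\cC$ matches the summand indexed by $\gamma$ with the one indexed by $\gamma^{-1}$. On these summands it is a tensor product of perfect pairings.

(5) The natural transformation is represented by a quasi-isomorphism $h$ from $Q$ to the graph bimodule of $F$. By hypothesis $h$ preserves degrees on cohomology. So $h_{(0)}$ is a quasi-isomorphism too, and we can apply $\Theta$ to it.
\end{proof}

\section{The action of $\M(\Sigma)$.}
\label{action}

Let $S$ be a closed hyperbolic surface of genus $g$. I use the $\bZ/2$-graded Fukaya category $Fuk(S)$ over $\bC$ defined in \cite{S3} (see also \cite{E}). It depends on a primitive $\theta$ for the pull-back of the area form to $US$. Its objects are the essential oriented simple closed curves which are \emph{balanced}, meaning that $\theta$ integrates to zero along their tangent lifts. I give all curves the non-trivial spin structure, and take for $\theta$ the Levi-Civita connection form, with the appropriate sign. Then geodesics are balanced, and every object is Hamiltonian isotopic to a geodesic. The following facts will be needed.

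\begin{itemize}
\item \emph{Products.} Let $K,K'$ be distinct geodesics. Then $HF^*(K,K')$ has a basis indexed by $K\cap K'$, that is, by the $\pi_1(S)$-orbits $[\ell,\ell']$ of pairs of crossing lifts to the hyperbolic plane. For three distinct geodesics the product counts triangles. Call three lines $(\ell,\ell',\ell'')$ a \emph{positive triple} if their endpoints occur on the circle at infinity in the cyclic order $\ell,\ell',\ell'',\ell,\ell',\ell''$. For the appropriate orientation of that circle, each orbit of positive triples contributes $\pm[\ell,\ell'']$ to $[\ell',\ell'']\cdot[\ell,\ell']$, and there are no other contributions. (If the three lines are concurrent, displace one of them slightly.)

\item \emph{Dehn twists.} For objects $L,K$, the cone of the evaluation map $HF^*(L,K)\otimes L\rightarrow K$ is the Dehn twisted curve $T_L(K)$, see \cite{S2,S3}.

\item \emph{Smoothness and duality.} By \cite{S3,E}, $Fuk(S)$ is Morita equivalent to the category of matrix factorizations of the isolated singularity
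$$
-z_1z_2z_3+z_1^{2g+1}+z_2^{2g+1}+z_3^{2g+1},
$$
equivariant for a finite subgroup of $SL(3,\bC)$. It is therefore smooth, proper, and Calabi-Yau of odd dimension \cite{Dy,PV}.
\end{itemize}

Seidel's generation criterion in \cite{S3} uses a relation among Dehn twists to show that a composition of maps $K\rightarrow T_L(K)$ vanishes. The twists along the two curves of Corollary \ref{framing} generate a free group, so I prove the vanishing by a different argument.

\begin{proposition}
\label{filling}
Any two simple closed curves $L_1,L_2$ which fill $S$ split-generate $Fuk(S)$.
\end{proposition}
\begin{proof}
Let $K_0$ be any object. Define $K_{j+1}=T_{L(j)}(K_j)$, where $L(j)$ is $L_1$ for even $j$ and $L_2$ for odd $j$, and represent all curves by geodesics. The exact triangles give morphisms $f_j:K_j\rightarrow K_{j+1}$ whose cones are sums of shifts of $L(j)$, and which satisfy
\begin{equation}
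\label{ghost}
f_j\cdot y=0\quad\text{for all }y\in HF^*(L(j),K_j).
\end{equation}
It is enough to show that $f_{j-1}\cdots f_m=0$ for some $j>m$. For then the composition $K_0\rightarrow K_j$ vanishes, so $K_0$ is a summand of a shift of its cone, and that cone is generated by $L_1$ and $L_2$.

An Euler characteristic count gives $i(L_1,L_2)\geq 2g-1\geq3$. So $T_{L_2}T_{L_1}$ is pseudo-Anosov, by Thurston's construction (\cite{FM}, Theorem 14.1), and the intersection numbers of $K_j$ with $L_1$ and $L_2$ tend to infinity. We can therefore fix $m$ such that, for $j\geq m$, the geodesic $K_j$ differs from $L_1$, $L_2$ and $K_{j+1}$, and also from $K_m$ when $j>m$. Suppose that $F_j=f_{j-1}\cdots f_m$ is non-zero for all $j>m$.

\emph{A monotone sequence of lines.} Each $F_j$ involves finitely many basis elements. Each basis element occurring in $F_{j+1}=f_jF_j$ arises from one occurring in $F_j$, by way of a positive triple. By K\"onig's lemma there is an infinite chain of such elements. Choosing representatives one after another, we obtain lifts $\ell_j$ of $K_j$, $j\geq m$, such that for all $j>m$
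\begin{itemize}
\item $(\ell_m,\ell_j,\ell_{j+1})$ is a positive triple, and
\item $[\ell_j,\ell_{j+1}]$ has non-zero coefficient in $f_j$.
\end{itemize}
The endpoints $p,q$ of $\ell_m$ divide the circle at infinity into two oriented arcs $(p,q)$ and $(q,p)$. For $j>m$, let $a_j\in(p,q)$ and $b_j\in(q,p)$ be the endpoints of $\ell_j$. Positivity says that both sequences are strictly increasing. They converge to points $a\in(p,q]$ and $b\in(q,p]$, which are distinct.

\emph{A non-zero product.} The lifts of $L_1$ and $L_2$ cut the plane into bounded polygons. So the line from $a$ to $b$ crosses one of these lifts transversally. Call it $\nu$, and let $L\in\{L_1,L_2\}$ be its image. For all large $j$, the triple $(\nu,\ell_j,\ell_{j+1})$ is positive.

Let $h$ generate the stabilizer of $\nu$. Order each of the two arcs cut out by the endpoints of $\nu$ in the direction in which $h$ translates. One of them contains $a$, the other contains $b$, and we have $h^{-1}a<a<ha$ and $h^{-1}b<b<hb$. For large $j$ it follows that
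$$
h^{-1}a_j<a_{j+1}<ha_j,\qquad h^{-1}b_j<b_{j+1}<hb_j .
$$
Hence $h^k\ell_j$ does not cross $\ell_{j+1}$ for any $k\neq0$.

Take such a large $j$ with $L(j)=L$. The coefficient of $[\nu,\ell_{j+1}]$ in $f_j\cdot[\nu,\ell_j]$ is a sum over the positive triples of the form $(\nu,h^k\ell_j,\ell_{j+1})$. Only $k=0$ occurs, and it contributes, up to sign, the coefficient of $[\ell_j,\ell_{j+1}]$ in $f_j$. This is non-zero, contradicting (\ref{ghost}).
\end{proof}

All the ingredients for the main theorem are now in place.

\begin{theorem}
\label{main}
Let $\Sigma$ be a compact connected oriented surface, with any number of boundary components and marked points. There are a smooth and proper $\bZ$-graded Calabi-Yau dg category $\cC_\Sigma$ over $\bC$, and an injective homomorphism
$$
\M(\Sigma)\rightarrow\Aut(\cC_\Sigma).
$$
Moreover, every non-trivial mapping class sends some perfect module to one which is not isomorphic to any of its shifts.
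\end{theorem}

\begin{proof}
Assume first that $\Sigma$ is closed, unmarked, and of genus at least $2$. Let $S$, $P$, $G$, $L_1$ and $L_2$ be as in Corollary \ref{framing}.

\emph{The grading.} Let $\cF$ be the Fukaya category whose objects are the objects of $Fuk(S)$ equipped with a grading. Let $y$ be an intersection point of two graded curves $L$ and $L'$. Choose a connected component $C$ of the restriction of $P$ to the circle $U_yS$. It is a universal cover of that circle. The gradings of $L$ and $L'$ at $y$ can be written as $\alpha\delta$ and $\alpha'\delta'$, with $\alpha,\alpha'\in C$ and $\delta,\delta'\in\Delta^\ev$. Put
\begin{equation}
\label{degree}
|y|=(\delta')^{-1}\,z^{\mathrm{ind}(\alpha,\alpha')}\,\delta,
\end{equation}
where $\mathrm{ind}$ is the usual integer index of a pair of graded lines \cite{S1}. I choose the generator $t$ so that $\mathrm{ind}(\alpha z^2,\alpha')=\mathrm{ind}(\alpha,\alpha')+2$. Then $|y|$ is independent of all choices, and its parity is the $\bZ/2$-degree of $y$. The same definition applies to Hamiltonian chords.

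The operations $\mu^k$ count discs. Over a disc the component $C$ can be chosen continuously, and then $\delta$ can be taken constant along each boundary arc. The usual index formula for rigid discs thus says exactly that $\cF$ is $\Delta$-graded. For the same reason the continuation element of a Hamiltonian isotopy of graded curves has degree $1\in\Delta$. The two generators of $HF^*(L,L)=H^*(S^1)$ have degrees $1$ and $z$.

\emph{The category.} The curves $L_1$ and $L_2$ define objects of $\cF$. By Proposition \ref{filling} they split-generate $\overline\cF$, and $\overline\cF$ is Morita equivalent to $Fuk(S)$. The Calabi-Yau trace is odd, so on $HF^*(L,L)$ it is supported in degree $z$. Parts (1)--(4) of Lemma \ref{transfer} now show that
$$
\cC=\cF\circ R
$$
is split-generated by $L_1$ and $L_2$, and is smooth, proper, and Calabi-Yau of dimension $d+1$.

\emph{The action of $G$.} Let $\cD\subset\Aut(S,P)$ consist of the elements whose underlying diffeomorphism preserves area, and changes $\theta$ by an exact form. For a symplectomorphism isotopic to the identity, the cohomology class of the change in $\theta$ is, up to sign, the flux. The flux maps onto $H^1(S,\bR)=H^1(US,\bR)$, and its kernel is the group of Hamiltonian diffeomorphisms. Together with Moser's theorem, this shows that $\cD\rightarrow\pi_0\Aut(S,P)$ is surjective, and that its kernel $\cD_0$ consists of the endpoints of lifted Hamiltonian isotopies.

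As in \cite{S2}, Section 10, replace each object of $\cF$ by a set of copies indexed by $\cD$, and choose the perturbation data equivariantly. Then $\cD$ acts on $\cF$ by strict automorphisms. They preserve degrees, because bundle automorphisms commute with the right action of $\Delta^\ev$. By the Hamiltonian isotopy invariance proved there, each element of $\cD_0$ is naturally quasi-isomorphic to the identity of $\overline\cF$, through continuation elements. By Lemma \ref{transfer}(5), the action of $\cD$ on $\cC$ descends to $\pi_0\Aut(S,P)$. Corollary \ref{framing}(2) then gives a homomorphism $G\rightarrow\Aut(\cC)$.

\emph{Faithfulness.} Let $\phi\in G$ be non-trivial. It has infinite order in $\M(S)$. Set $\mathbf L=L_1\oplus L_2$. By Lemma \ref{transfer}(1),
\begin{equation}
\label{growth}
\dim\Hom^*_\cC(\mathbf L,\phi^k\mathbf L)\ \geq\ \sum_{r,s\in\{1,2\}} i(L_r,\phi^kL_s).
\end{equation}
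Only finitely many isotopy classes of curves have intersection numbers with $L_1$ and $L_2$ below a given bound, and the stabilizer of a filling pair in $\M(S)$ is finite. So the right hand side is unbounded in $k$. In particular $\phi\mathbf L$ is not a shift of $\mathbf L$.

\emph{The full group.} Now let $\Sigma$ be arbitrary. By Lemma \ref{closed}, $\M(\Sigma)$ has a normal subgroup $G_0$, of finite index $I$, which embeds in a group $G$ as above. A choice of coset representatives gives a homomorphism $\M(\Sigma)\rightarrow G_0^{I}\rtimes\mathfrak S_I$. It sends $\phi\in G_0$ to a tuple of conjugates of $\phi$, and every other element to one with non-trivial image in the symmetric group. This wreath product acts on a dg model of
$$
\cC_\Sigma=\cC^{\otimes I}\otimes D^b(Coh(E_\bC^I)),
$$
where it acts on $E_\bC^I$ by permuting the coordinates. Tensor products preserve smoothness, properness and the Calabi-Yau property. An element outside $G_0$ moves a general point $p\in E^I_\bC$, and so sends $\mathbf L^{\otimes I}\otimes\cO_p$ to an object orthogonal to it. For a non-trivial element of $G_0$, (\ref{growth}) and the K\"unneth formula show that the same object is not sent to a shift of itself.
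\end{proof}

For a surface with boundary, one can twist a category of arcs instead. The result is no longer Calabi-Yau, but it is realized by complexes of coherent sheaves.

\begin{theorem}
\label{boundary}
Let $\Sigma_0$ be a compact connected oriented surface with non-empty boundary and no marked points. Then $\M(\Sigma_0)$ acts faithfully on an admissible subcategory of $D^b(Coh(Z))$, for some smooth complex projective variety $Z$.
\end{theorem}

\begin{proof}
Embed $\Sigma_0$ in a closed surface $\Sigma$ of genus at least $2$, away from $x$. Let $S_0$ be a component of its preimage in $S$. By Corollary \ref{framing}(1), the diffeomorphisms representing a normal subgroup $G_0\subset\M(\Sigma_0)$ of finite index lift to automorphisms of $(S_0,P)$ which fix $\partial S_0$ pointwise. The map $G_0\rightarrow\M(S_0)$ is injective, since every arc in $\Sigma_0$ lifts to $S_0$. Present $S_0$ as a simple branched cover of a disc, of degree at least $2$, and mark the preimages of one boundary interval of the disc.

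To a full arc system $A$ on this marked surface, \cite{HKK}, Section 3, attaches an $A_\infty$ category. Its objects are the arcs, its morphisms are spanned by paths in the marked intervals, and its operations are given by concatenation and by discs. Inclusions of full arc systems induce Morita equivalences, and the poset of full arc systems is contractible. With oriented arcs, the $\bZ/2$-graded version needs no line field (see also \cite{DK}). All arcs admit gradings, and formula (\ref{degree}), applied along boundary paths, makes this category $\Delta$-graded. Let $\cW_A$ be its category of graded twisted complexes, in which arcs appear with all orientations and gradings.

By Lemma \ref{transfer}(2), inclusions of arc systems induce Morita equivalences between the categories $\cW_A\circ R$. Since the poset is simply connected, these categories are canonically identified, up to isomorphism of functors. Call the result $\cC$. Transport of structure defines a homomorphism $G_0\rightarrow\Aut(\cC)$.

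The thimbles $e_1,\dots,e_r$ over a distinguished set of vanishing paths cut $S_0$ into discs, each containing one unmarked boundary interval. They occur in increasing order along every marked interval, and so form a full exceptional collection. Consequently the perfect modules over $\cC$ form a proper category with a semi-orthogonal decomposition into $r$ copies of $D^b(Coh(X_\bC))$. By Orlov's gluing theorem (\cite{Or2}, Theorem 4.15), any such category is admissible in the derived category of a smooth projective variety.

Suppose that $\phi\in G_0$ satisfies, for every $j$,
\begin{equation}
\label{orth}
\Hom_\cC^*(e_i,\phi e_j)=0\ \text{ for } i>j,\qquad \Hom_\cC^*(\phi e_j,e_i)=0\ \text{ for } i<j .
\end{equation}
By Lemma \ref{transfer}(1) the same holds in $\cW_A$. It then also holds in the $\bZ$-graded category of \cite{HKK} defined by any nowhere vanishing vector field on $S_0$. There it forces $\phi e_j$ to be a shift of $e_j$, so the two arcs are isotopic (\cite{HKK}, Theorem 4.3). As the $e_j$ cut $S_0$ into discs, $\phi=1$.

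Finally, pass to $\cC^{\otimes I}\otimes D^b(Coh(E_\bC^I))$, as in the proof of Theorem \ref{main}. It is admissible in the derived category of a product of smooth projective varieties. Elements outside $G_0$ act non-trivially as before. For elements of $G_0$, a failure of (\ref{orth}) persists after tensoring with split-generators of the other factors.
\end{proof}

\begin{remark}
The action of Theorem \ref{main} retains dynamical information. Suppose that $\Sigma$ has no boundary, and that $\phi$ is pseudo-Anosov with stretch factor $\mu$. A power $\phi^m$ lifts to a pseudo-Anosov map of $S$ with stretch factor $\mu^m$. So (\ref{growth}) shows that the categorical entropy of $\phi$ on $\cC_\Sigma$, in the sense of \cite{DHKK}, is at least $\log\mu$.
\end{remark}

\begin{remark}
\label{sharp}
The construction of \cite{ST,Si} has no literal analogue for a closed surface of genus $g\geq2$. Suppose that its mapping class group acts, up to shift, on a proper $\bZ$-graded category, with non-separating Dehn twists acting as twists along $D$-spherical objects. Suppose also that non-isotopic curves meeting in zero or one point give objects whose morphism space has total dimension zero or one respectively. For a chain of $m$ such objects, $(T_1\cdots T_m)^{m+1}$ shifts each of them by $2m-(m+1)D$. The two sides of a separating curve of genus one give the relation $(T_aT_b)^6=(T_1\cdots T_{2g-2})^{4g-2}$. Comparing the shifts on the two chains yields $D=2g/(g+1)$. Among positive genera, this is an integer only for the torus.
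\end{remark}

\end{document}
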